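\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{On the KP-I limit of the Gross--Pitaevskii equation\\ in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the KP-I approximation of the two-dimensional Gross--Pitaevskii equation for finite energy solutions, which may contain vortices. The convergence is strong in the energy norm of the KP-I equation and holds on every bounded interval of KP-I time. We treat both a single wave and localized data that split into two counter-propagating waves.
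\end{abstract}

\section{Introduction}

We consider the Cauchy problem for the Gross--Pitaevskii equation
\begin{equation}\label{GP}
\left\{\begin{array}{l}
i\partial_t\Psi+\frac12\Delta\Psi=(|\Psi|^2-1)\Psi,\\
\Psi(0)=\Psi_0,
\end{array}\right.
\end{equation}
where $(x,y)\in\R^2$ and $\Psi$ is a complex-valued function with finite energy
$$
E=\frac12\int_{\R^2}|\nabla\Psi|^2+(|\Psi|^2-1)^2 .
$$
This is a basic model for superfluids and for defocusing optical media. Small perturbations of $\Psi=1$ are sound waves of speed one. It has been expected since \cite{JR,KT} that a long wave of the form
$$
|\Psi|^2-1\simeq\e^2N(\tau,X,Y),\qquad \tau=\e^3t,\quad X=\e(x-t),\quad Y=\e^2y,
$$
is governed, as $\e\to0$, by the Kadomtsev--Petviashvili I equation
\begin{equation}\label{KP}
2N_\tau+\partial_X\Big(\frac32N^2-\frac14N_{XX}\Big)+V_Y=0,\qquad V=\partial_X^{-1}N_Y .
\end{equation}
Both equations are globally well-posed in their energy spaces \cite{Ge,IKT}. One would therefore like to know whether the approximation holds in these spaces and for all $\tau$.

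In one dimension, where the limit is the KdV equation, much is known. Chiron and Rousset \cite{CR} treated a single wave of finite energy, and B\'ethuel, Gravejat, Saut and Smets \cite{BGSS} obtained error bounds for two smooth counter-propagating waves. See \cite{ST,We} for recent developments, and \cite{KL} for the related Fermi--Pasta--Ulam chain. In the plane, the KP-I limit of travelling waves was established in \cite{BGS,CM1}. For the Cauchy problem, the closest work is again \cite{CR}. It proves convergence for vortex-free data in $H^s$, with $s$ large, on an interval $0\le\tau\le\tau_*$ provided by a local theory for the hydrodynamic form of \eqref{GP}. Chiron \cite{Ch} then gave error bounds for smooth solutions. To our knowledge, the case of finite energy and arbitrary $\tau$ has remained open.

There are three difficulties. First, in the plane, small energy does not prevent $\Psi$ from vanishing, so the hydrodynamic form is not available. Second, \eqref{KP} cannot be solved by iteration \cite{MST1}, which makes direct estimates of the error delicate. Third, when two waves are present their momenta have opposite signs, and the conservation laws no longer control their KP-I energies.

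Our aim is to prove the convergence in the energy space on arbitrary intervals $0\le\tau\le T$, for one wave and for two. We follow the scheme used by Molinet \cite{Mo} for the inviscid limit of the Benjamin--Ono--Burgers equation: uniform bounds give a weak limit, unconditional uniqueness identifies it, and the conservation laws of the limit equation make the convergence strong (see also \cite{MN} and the one-dimensional part of \cite{CR}). The uniqueness theorem that we need is due to Guo and Molinet \cite{GM}.

Most of our work lies in the uniform bounds. For one wave we use energy minus momentum, as in \cite{CR,BGS}, and show that it remains coercive in the presence of vortices. The momentum is defined through a regularized phase, in the spirit of \cite{Ge,CM2}. For two waves we follow the linearized flow until they have separated (the linear regime is studied for smooth data in \cite{BDS}). We then show that the momentum on the right minus the momentum on the left is almost nondecreasing. This adapts the one-dimensional monotonicity arguments of \cite{MMT,BGS2}. In the plane the momentum flux has no sign, and a correction of Morawetz type is needed.

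\section{Main result and proof}

We write $\|\cdot\|_l$ for the norm of $L^l(\R^2)$ and $\|\cdot\|=\|\cdot\|_2$. A quantity is $O(\e^\infty)$ if it is $O(\e^l)$ for all $l$. The energy space and the Hamiltonian of \eqref{KP} are
$$
\E=\{N\in L^2(\R^2;\R):\ N_X,\ V\in L^2\},\qquad H(N)=\int\frac18N_X^2+\frac12V^2+\frac12N^3 .
$$
Besides the Strichartz estimates for the Schr\"odinger group, we use three known results.
\begin{itemize}
\item[(a)] \cite{Ge} For $\Psi_0$ of finite energy, \eqref{GP} has a unique global solution that is continuous in the energy space, and $E$ is conserved. Under $H^1$ perturbations of $\Psi_0$, the triple $(\Psi,\nabla\Psi,|\Psi|^2-1)$ varies continuously in $L^2_{loc}\times L^2\times L^2$, locally uniformly in time. If $\Delta\Psi_0\in L^2$, then $\Delta\Psi\in C(\R;L^2)$.
\item[(b)] \cite{IKT}, \cite[Theorem 1.1]{GM} For $N_0\in\E$, \eqref{KP} has a solution $N\in C(\R;\E)$, which depends continuously on $N_0$ and conserves $\|N\|$ and $H(N)$. It is the only distributional solution in $L^\infty(0,T;\E)$ with datum $N_0$.
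\item[(c)] \cite{dBS,MST2} The space $\E$ embeds compactly in $L^2_{loc}$, and $\|N\|_4^4\lesssim\|N\|\,\|N_X\|^2\|V\|$.
\end{itemize}

We describe a solution of \eqref{GP} by
$$
\eta=|\Psi|^2-1,\qquad U=(U_1,U_2)=\frac{\overline\Psi}{|\Psi|}\nabla\Psi,
$$
with $U=0$ where $\Psi=0$. Then $|U|=|\nabla\Psi|$ and $\re U=\nabla|\Psi|$ a.e., and the current is $j=\im(\overline\Psi\nabla\Psi)=|\Psi|\im U$. Given two solutions $N^\pm$ of \eqref{KP}, we set
$$
(n^\pm,v^\pm)(t,x,y)=(\e^2N^\pm,\e^3V^\pm)\big(\e^3t,\e(\pm x-t),\e^2y\big)
$$
and
\begin{align*}
d_0(t)&=\e^{-1/2}\Big(\|\eta-(n^++n^-)\|+\|\im U_1-(n^+-n^-)\|\Big),\\
d_1(t)&=\e^{-3/2}\Big(\|\re U_1-\tfrac12\partial_x(n^++n^-)\|+\|U_2-i(v^++v^-)\|\Big).
\end{align*}
Since $\|n^\pm\|=\e^{1/2}\|N^\pm\|$, $\|n_x^\pm\|=\e^{3/2}\|N^\pm_X\|$ and $\|v^\pm\|=\e^{3/2}\|V^\pm\|$, the sum $d_0+d_1$ measures the rescaled error in the norm of $\E$.

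\begin{theorem}\label{main}
Let $N^\pm$ be the solutions of \eqref{KP} with data $N_0^\pm\in\E$, and let $\Psi=\Psi^\e$ be a family of finite energy solutions of \eqref{GP}. Assume one of the following as $\e\to0$.
\begin{itemize}
\item[(i)] (One wave.) $N_0^-=0$, and $d_0+d_1+\e^{-3/2}\|\im U_1-\eta\|\to0$ at $t=0$.
\item[(ii)] (Two waves.) $N_0^\pm\in H^1$, $X^2N_0^\pm\in L^2$, and
$$
\big\|\Psi_0-(1+\tfrac12n_0)e^{i\varphi_0}\big\|_{H^1}=O(\e^2),
$$
where $n_0=n^+(0)+n^-(0)$ and $\varphi_0=\int_{-\infty}^x(n^+(0)-n^-(0))\,dx'$.
\end{itemize}
Then, for every $T>0$,
\begin{equation}\label{conv}
\sup_{0\le t\le T\e^{-3}}\big(d_0(t)+d_1(t)\big)\longrightarrow0 .
\end{equation}
Moreover $\big\||\Psi(t)|-1\big\|_\infty\le\e^{1/4}$ for all $t\in[0,T\e^{-3}]$ outside a set of measure $O(\e^\infty)$.
\end{theorem}

The profiles need not be small. The data may contain vortices, since these can be created by arbitrarily small $H^1$ perturbations. The method gives no rate in \eqref{conv}.

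The profiles allowed in (ii) are dense in $\E$. By (b) and a diagonal argument, \emph{every} pair of finite energy solutions of \eqref{KP} is therefore a limit in the sense of \eqref{conv}. In the same way, data satisfying (i) exist for every $N_0^+\in\E$.

\begin{proof}
We prove case (i) in three steps, and then go through the same steps for case (ii). In both cases $E\lesssim\e$. Constants may depend on $T$ and on the family of data, and $\e$ is always small.

\step{1}{Uniform bounds.}
We first construct a substitute for the phase. Fix a real $K\in C_c^\infty(\R^2)$ with $\int K=1$ and put $\Psi_\flat=K*\Psi$. Then $\|\Psi-\Psi_\flat\|_{H^1}+\|\nabla\Psi_\flat\|_{H^2}\lesssim\e^{1/2}$. As $\big||\Psi|-1\big|\le|\eta|$, the function $|\Psi_\flat|-1$ is $O(\e^{1/2})$ in $H^1\cap W^{1,4}$, hence in $L^\infty$. So $\Psi_\flat=|\Psi_\flat|e^{i\theta}$ with $\theta$ continuous in $(t,x,y)$, and $\psi=\Psi e^{-i\theta}$ satisfies
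\begin{equation}\label{psi}
\|\psi-1\|_{H^1}+\|\nabla\theta\|_{H^2}\lesssim\e^{1/2}.
\end{equation}
Choose real functions $A\in C_c^\infty(\C)$ and $\ell\in C_c^\infty(0,\infty)$ such that $A(z)=\arg z$ for $|z-1|\le\frac12$ and $\ell=\log$ on $[\frac14,\frac94]$. Define
$$
\varphi=\theta+A(\psi),\qquad r=\ell(|\Psi|^2),\qquad p=j-\nabla\varphi,\qquad B=\{|\psi-1|\ge\tfrac12\}.
$$
We have $|r|\lesssim\min(1,|\eta|)$, $|\nabla r|\lesssim|\re U|$, $|\nabla\varphi|\lesssim1+|U|$ and $\|\nabla\varphi\|\lesssim\e^{1/2}$. Outside $B$,
\begin{equation}\label{mad}
\Psi=e^{r/2+i\varphi},\qquad U=e^{r/2}(\tfrac12\nabla r+i\nabla\varphi),\qquad p=\eta\nabla\varphi=2\sinh(r/2)\im U .
\end{equation}
By \eqref{psi}, $\|\psi-1\|_l\lesssim\e^{1/2}$ for every $l\in[2,\infty)$. Chebyshev's and H\"older's inequalities then give
\begin{equation}\label{B}
\int_B(1+|\Psi|)^l(1+|U|)=O(\e^\infty)\quad\text{for every }l .
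\end{equation}
In particular $\|p\|_1+\|\eta-r\|_1\lesssim\e$. Using also $\|r\|_4^2\lesssim\|r\|\|\nabla r\|$, we get
\begin{equation}\label{lad}
\|r\|_4^2+\|\eta-r\|+\big\|2(|\Psi|-1)-r\big\|\lesssim\e^{1/2}\|\re U\|+O(\e^\infty).
\end{equation}

Next, let $\nu(t)=\|\psi(t)-1\|_\infty$ and $J=\{t\in[0,T\e^{-3}]:\nu(t)>\e^{1/4}\}$. The function $\nabla\Psi$ solves a Schr\"odinger equation with source $O((1+|\eta|)|\nabla\Psi|)$, which is $O(\e^{1/2})$ in $L^2+L^{4/3}$. Let $2<l<\infty$ and $1/l+1/l^*=1/2$. By the Strichartz estimates, $\|\nabla\Psi\|_{L^l_tL^{l^*}}\lesssim\e^{1/2}$ on each unit time interval. By Morrey's inequality, $\nu\lesssim\e^{1/2}+\|\nabla\Psi\|_{l^*}$. Hence
$$
\int_J(1+\nu)^2\,dt\lesssim\e^{-l/4}\int_0^{T\e^{-3}}\nu^l\,dt\lesssim\e^{l/4-3}.
$$
Since $l$ is arbitrary,
\begin{equation}\label{J}
\int_J(1+\nu)^2\,dt=O(\e^\infty).
\end{equation}
This proves the last assertion of the theorem.

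The next estimate holds at a fixed time. The weight $a$ is only needed in case (ii).

\begin{proposition}\label{coer}
Let $a=a(x)$ satisfy $|a|\le1$ and $|a'|\le1-a^2$. Set
$$
G=E-\int a\,p_1,\qquad Q=\int|U_1-iar|^2+|U_2|^2+(1-a^2)r^2 .
$$
Then $Q\le4G+C\e^3$. If $Q\lesssim\e^3$, then
\begin{equation}\label{exp}
G=\frac12Q+\frac12\int r^3+O(\e^{7/2}),\qquad\|r\|_4^4\lesssim\e^5,
\end{equation}
and $f=K*\varphi$ satisfies
\begin{equation}\label{f}
\|f_x-ar\|+\|f_{xx}\|+\|f_y\|+\|\varphi_y\|\lesssim\e^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\bar Q=Q+\e^3$, so that $\bar Q\lesssim\e$. Since $\|\re U\|^2\le Q$, \eqref{lad} gives $\|r\|_4^4\lesssim\e\bar Q$. Expanding the square in $Q$, we find
$$
G=\frac12Q+\int\frac12(\eta^2-r^2)+a\,(r\im U_1-p_1).
$$
By \eqref{mad}, the integrand equals $\frac12r^3+O(r^4+r^2|U_1-iar|)$ outside $B$. With \eqref{B} this yields
\begin{equation}\label{exp0}
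G=\frac12Q+\frac12\int r^3+O(\e^{1/2}\bar Q).
\end{equation}

We now improve the bound on $\|r\|_4$. Outside $B$,
$$
|\varphi_x-ar|+|\varphi_y|\lesssim|U_1-iar|+|U_2|+r^2 .
$$
On $B$ the same holds with $1$ in place of $r^2$. Together with the assumption on $a'$, this gives
$$
\|\varphi_x-ar\|+\|\varphi_y\|+\|\nabla(ar)\|+\|(1-a^2)r\|_{H^1}\lesssim\bar Q^{1/2}.
$$
Writing $f_x-ar=K*(\varphi_x-ar)+(K*(ar)-ar)$, we deduce that
$$
\|f_x-ar\|_{H^1}+\|f_{xx}\|+\|f_y\|\lesssim\bar Q^{1/2}.
$$
Inequality (c), applied to $f_x$, gives $\|f_x\|_4^4\lesssim\e^{1/2}\bar Q^{3/2}$. Since $|r|\le|f_x|+|f_x-ar|+(1-a^2)|r|$, we obtain
$$
\|r\|_4^4\lesssim\e^{1/2}\bar Q^{3/2}+\bar Q^2\lesssim\e^{1/2}\bar Q^{3/2},\qquad
\|r\|_3^3\le\|r\|\|r\|_4^2\lesssim(\e^3)^{1/4}\bar Q^{3/4}.
$$
Young's inequality in \eqref{exp0} gives $Q\le4G+C\e^3$. The other claims are the estimates above with $\bar Q\lesssim\e^3$.
\end{proof}

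From now on we assume that $\Delta\Psi_0\in L^2$. This is no restriction. Indeed, since $\nabla\Psi=0$ a.e.\ on $\{\Psi=0\}$, dominated convergence shows that $U\in L^2$ depends continuously on $(\Psi,\nabla\Psi)\in L^2_{loc}\times L^2$. So by (a), for fixed $\e$, mollifying $\Psi_0$ changes $\eta$ and $U$ as little as we wish in $C([0,T\e^{-3}];L^2)$.

The local conservation laws of \eqref{GP} read
\begin{equation}\label{laws}
\eta_t+\dv j=0,\qquad
\partial_tj_1+\partial_x\Big(|U_1|^2+\eta+\frac{\eta^2}2-\frac{\Delta\eta}4\Big)+\partial_y\re(\overline U_1U_2)=0 .
\end{equation}
Set $q=\varphi_t+\eta-\frac14\Delta r$. Then
\begin{equation}\label{mom}
\partial_tp_1+\partial_x\Big(|U_1|^2+\frac{\eta^2}2+q+\frac{\Delta(r-\eta)}4\Big)+\partial_y\re(\overline U_1U_2)=0,
\end{equation}
while \eqref{GP} and \eqref{mad} give Bernoulli's law
\begin{equation}\label{ber}
q=\tfrac18|\nabla r|^2-\tfrac12|\nabla\varphi|^2\qquad\text{outside }B.
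\end{equation}
Our regularity assumption ensures that $q\in L^\infty_{loc}(\R;L^2)$. By \eqref{ber} and $|B|\lesssim1$, also $q\in L^\infty_{loc}(\R;L^1)$. Thus \eqref{mom} may be tested against any smooth function that is bounded together with its derivatives. In particular $\int p_1$ is conserved.

In case (i) we take $a=1$, so that $G$ is conserved. The hypothesis and \eqref{lad} give $Q(0)\lesssim\e^3$, hence $G\lesssim\e^3$ by \eqref{exp}. By Proposition \ref{coer},
\begin{equation}\label{Q}
Q(t)\lesssim\e^3\qquad\text{for all }t .
\end{equation}

\step{2}{Weak convergence.}
We write $N=N^+$. For a function $g(t,x,y)$, let $\tilde g(\tau,X,Y)$ be the same function in the variables of the introduction. Thus $\|\tilde g\|_l=\e^{3/l}\|g\|_l$.

\begin{proposition}\label{weak}
Let $\e\to0$ and $\tau_\e\to\tau$ in $[0,T]$. At time $\tau_\e$, the functions $\e^{-2}\tilde\eta$, $\e^{-2}\tilde r$ and $\e^{-2}\im\tilde U_1$ converge to $N(\tau)$ weakly in $L^2$ and strongly in $L^2_{loc}$. Moreover, weakly in $L^2$,
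$$
\e^{-3}\re\tilde U_1\rightharpoonup\tfrac12N_X(\tau),\qquad\e^{-3}\im\tilde U_2\rightharpoonup V(\tau).
$$
\end{proposition}

\begin{proof}
Adding the two equations in \eqref{laws} and rescaling, we get
\begin{equation}\label{resc}
\partial_\tau\frac{\tilde\eta+\tilde j_1}{\e^2}
+\partial_X\frac{|\tilde U_1|^2+\frac12\tilde\eta^2}{\e^4}
-\frac14(\partial_X^3+\e^2\partial_X\partial_Y^2)\frac{\tilde\eta}{\e^2}
+\partial_Y\frac{\tilde j_2+\re(\overline{\tilde U_1}\tilde U_2)}{\e^3}=0 .
\end{equation}
The functions $\e^{-2}\tilde\eta$, $\e^{-2}\tilde U_1$ and $\e^{-3}\tilde U_2$ are bounded in $L^\infty(0,T;L^2)$. Hence $\e^{-2}(\tilde j_1-\im\tilde U_1)$, $\e^{-3}(\tilde j_2-\im\tilde U_2)$ and $\e^{-3}|\tilde U_1||\tilde U_2|$ are $O(\e^2)$ in $L^\infty(0,T;L^1)$. Let
$$
w_\e=\tfrac12\e^{-2}(\tilde\eta+\im\tilde U_1).
$$
By \eqref{resc} and Ascoli's theorem, a subsequence of $w_\e$ converges weakly in $L^2$, uniformly on $[0,T]$, to a weakly continuous function $w$. Since $d_0(0)\to0$, we have $w(0)=N_0^+$.

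We now work at time $\tau_\e$, so that $w_\e\rightharpoonup w(\tau)$. By \eqref{Q} and \eqref{f}, the function $F_\e=\e^{-2}\widetilde{f_x}$ is bounded in $\E$, with $\partial_X^{-1}\partial_YF_\e=\e^{-3}\widetilde{f_y}$. By \eqref{lad}, \eqref{f} and \eqref{Q}, each of
$$
\e^{-2}\tilde\eta,\qquad\e^{-2}\tilde r,\qquad\e^{-2}\im\tilde U_1,\qquad2\e^{-2}(|\tilde\Psi|-1)
$$
differs from $F_\e$ by $o(1)$ in $L^2_{loc}$. So by (c) they all converge to $w(\tau)$ in $L^2_{loc}$, and $\|w(\tau)\|_{\E}\lesssim1$. Differentiating the last one in $X$ gives $\e^{-3}\re\tilde U_1\rightharpoonup\frac12w_X(\tau)$.

We also have $\e^{-3}\widetilde{f_y}\rightharpoonup\partial_X^{-1}w_Y(\tau)$. The bounded sequence $\e^{-3}\widetilde{\varphi_y}$ has the same weak limit, because the rescaled kernel $K$ is an approximate identity. So does $\e^{-3}\im\tilde U_2$, because $\|\im U_2-\varphi_y\|_1\lesssim\e^2$ by \eqref{mad} and \eqref{B}.

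Taking $\tau_\e=\tau$ and using dominated convergence in time, we can pass to the limit in \eqref{resc}. Thus $w\in L^\infty(0,T;\E)$ solves \eqref{KP} with datum $N_0^+$. By (b), $w=N$, and the whole family converges.
\end{proof}

\step{3}{Strong convergence from the conservation laws.}
It suffices to prove that $d_0(t_\e)+d_1(t_\e)\to0$ whenever $\e\to0$ and $\e^3t_\e\to\tau$ in $[0,T]$. Since $\|\re U_1\|+\|U_2\|\lesssim\e^{3/2}$, the conservation of $E$ and of $\|N\|$ gives, at time $t_\e$,
$$
\e^{-1}\big(\|\eta\|^2+\|\im U_1\|^2\big)=2\e^{-1}E+O(\e^2)\longrightarrow2\|N(0)\|^2=2\|N(\tau)\|^2 .
$$
With Proposition \ref{weak} and the continuity of $N$ in $\E$, this shows that $d_0(t_\e)\to0$.

By \eqref{lad}, the $L^4$ bound in \eqref{exp} and interpolation, it follows that $\e^{-3}\int r^3\to\int N(\tau)^3$. At $t=0$, this fact, \eqref{exp} and the hypothesis give $\e^{-3}G\to H(N(0))=H(N(\tau))$. Using \eqref{exp} again, now at time $t_\e$, we find
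\begin{equation}\label{limQ}
\limsup\e^{-3}Q(t_\e)\le2H(N(\tau))-\int N(\tau)^3=\tfrac14\|N_X(\tau)\|^2+\|V(\tau)\|^2 .
\end{equation}
Since $\|\re U_1\|^2+\|U_2\|^2\le Q$, Proposition \ref{weak} yields $d_1(t_\e)\to0$. This proves case (i).

\medskip
We turn to case (ii). Set
$$
t_0=\e^{-15/8},\qquad\delta=\e^{1/20},\qquad a(t,x)=\tanh\frac{x}{\delta t}\quad(t\ge t_0),
$$
and define $G(t)$ and $Q(t)$ with this weight. The following statement replaces the conservation of $G$.

\step{1$'$}{Uniform bounds for two waves.}
\vspace{-\baselineskip}
\begin{proposition}\label{two}
In case (ii), $d_0+d_1\to0$ uniformly on $[0,t_0]$. Moreover, uniformly on $[t_0,T\e^{-3}]$,
\begin{equation}\label{G}
G(t)\le\e^3\big(H(N_0^+)+H(N_0^-)\big)+o(\e^3).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The linear waves.} Let $(\xi,\mu)$ be dual to $(X,Y)$ and $k=(\e\xi,\e^2\mu)$ be dual to $(x,y)$. Since $(1+X^2)N_0^\pm\in L^2$, the map $\xi\mapsto\widehat{N_0^\pm}(\xi,\cdot)\in L^2_\mu$ is Lipschitz. It vanishes at $\xi=0$ because $V_0^\pm\in L^2$. So the primitives $W^\pm=\int_{-\infty}^XN_0^\pm=-\int_X^\infty N_0^\pm$ belong to $H^1$, and
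\begin{equation}\label{W}
\sup_\xi\|\widehat{W^\pm}(\xi,\cdot)\|_{L^2_\mu}\lesssim1,\qquad
\|W^\pm\|_{L^2(|X|>\Lambda)}+\Lambda\|N_0^\pm\|_{L^2(|X|>\Lambda)}\lesssim\Lambda^{-1}.
\end{equation}
With $\varphi_0^\pm=\e W^\pm(\pm\e x,\e^2y)$ we have $\varphi_0=\varphi_0^++\varphi_0^-$ and $n_0=\partial_x(\varphi_0^+-\varphi_0^-)$.

Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$, and put $\chi_\e(k)=\chi(\e\xi)\chi(\e\mu)$. Let $(R,S)$ solve the linearized system
\begin{equation}\label{lin}
R_t+\Delta S=0,\qquad S_t+R-\tfrac14\Delta R=0,\qquad(\hat R,\hat S)(0)=\chi_\e\,(\hat n_0,\hat\varphi_0).
\end{equation}
Set $\gamma=(1+|k|^2/4)^{1/2}$, $\Omega=\sgn(k_1)|k|\gamma$ and $\beta=\gamma|k_1|/|k|$. Then $R=R^++R^-$ and $S=S^++S^-$, where
$$
\hat S^\pm=\tfrac12e^{\mp it\Omega}\chi_\e\big[(1+\beta)\hat\varphi_0^\pm+(1-\beta)\hat\varphi_0^\mp\big],\qquad
\hat R^\pm=\pm i\sgn(k_1)\frac{|k|}\gamma\hat S^\pm .
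$$
By Cauchy--Schwarz and $N_0^\pm\in H^1$,
$$
\int|\chi_\e||k||\hat\varphi_0^\pm|\,dk\lesssim\e^2\int_{|\xi|,|\mu|\le2/\e}\big(|\widehat{N_0^\pm}|+\e|\widehat{V_0^\pm}|\big)\,d\xi\,d\mu\lesssim\alpha:=\e^2|\log\e| .
$$
On the support of $\chi_\e$ we have $|k|\lesssim1$ and $|k|^2\lesssim k_1^2+|k_2|$. Hence, for all $t$,
\begin{equation}\label{L1}
\|(R,\nabla S)\|_{W^{2,\infty}}\lesssim\alpha,\qquad
\e^2\|S\|+\e\|(R,\nabla S)\|+\|\nabla(R,\nabla S)\|_{H^1}\lesssim\e^{3/2}.
\end{equation}
On the same support, $\big||k|/\gamma-|k_1|\big|\lesssim(|k|+|k_2|/|k|)(k_1^2+|k_2|)$. For fixed $(\xi,\mu)$ with $\xi\ne0$, the first factor tends to $0$, $\beta\to1$, and $t_0(\Omega-k_1)\to0$. By dominated convergence and the continuity of $N^\pm$ at $\tau=0$, we get, uniformly on $[0,t_0]$,
\begin{equation}\label{L2}
\begin{gathered}
\|R^\pm\mp S_x^\pm\|_{H^1}+\|S^\pm_{xy}\|=o(\e^{3/2}),\\
\e\|S_x^\pm\mp n^\pm\|+\|S_{xx}^\pm\mp n_x^\pm\|+\|S_y^\pm-v^\pm\|=o(\e^{3/2}).
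\end{gathered}
\end{equation}

We claim that, uniformly for $t\ge t_0$,
\begin{equation}\label{L3}
\|S_x^\pm\|_{L^2(\pm x<t/2)}=o(\e^{3/2}),\qquad\|S^\pm\|_{L^2(\pm x<t/2)}\lesssim\e^{-1/4}.
\end{equation}
By symmetry we consider $S^+$. Let $\lambda=\e^{7/4}$ and $\sigma(k)=(1-\chi(k_1/\lambda))\chi(4k_2/k_1)$. The support of $1-\sigma$ lies in the union of
$$
\Sigma_1=\{|\xi|\le2\e^{3/4}\}\quad\text{and}\quad\Sigma_2=\{2\e^{3/4}\le|\xi|\le4\e|\mu|\}.
$$
On $\Sigma_1$, the $L^2$ norms of $\widehat{N_0^\pm}$ and $\widehat{W^\pm}$ are $O(\e^{9/8})$ and $O(\e^{3/8})$, by \eqref{W}. On $\Sigma_2$ we have $|\mu|\ge\frac12\e^{-1/4}$, $|\widehat{N_0^\pm}|\le4\e|\widehat{V_0^\pm}|$ and $|\widehat{W^\pm}|\le2\e^{1/4}|\widehat{V_0^\pm}|$, so these norms are $o(\e)$ and $O(\e^{1/4})$. Returning to the variables $(x,y)$ multiplies them by $\e^{1/2}$ and $\e^{-1/2}$ respectively. So the part $(1-\sigma)\hat S^+$ satisfies \eqref{L3}.

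On the support of $\sigma\chi_\e$ we have $\partial_{k_1}\Omega\ge|k_1|/|k|\ge2/\sqrt5>3/4$ and $|\partial_{k_1}^l\Omega|\lesssim\lambda^{1-l}$ for $l\ge1$. The symbols $m=\sigma\chi_\e(1\pm\beta)$ obey $|\partial_{k_1}^lm|\lesssim\lambda^{-l}$. Repeated integration by parts gives, uniformly in $k_2$,
$$
\Big|\int e^{i(xk_1-t\Omega)}m\,dk_1\Big|\lesssim\big(\lambda(t+|x|)\big)^{-l}\qquad\text{for }x\le3t/4 .
$$
As $\lambda t_0=\e^{-1/8}$, the parts of $\varphi_0^\pm$ and $\partial_x\varphi_0^\pm$ located in $|x|\le t/4$ contribute $O(\e^\infty)$ to \eqref{L3}. For the remaining parts we use Plancherel's theorem and \eqref{W} with $\Lambda=\frac14\e^{-7/8}$. This proves \eqref{L3}.

\smallskip
\emph{The interval $[0,t_0]$.} Let $Z=\frac12R+iS$. We factor out the approximate solution, as is done for static problems in \cite{LM}, and write $\Psi=e^Zu$. By \eqref{GP} and \eqref{lin},
$$
u_t=-i\Gamma-\nabla S\cdot\nabla u+i\zeta u,
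$$
where
$$
\Gamma=-\tfrac12e^{-R}\dv(e^R\nabla u)+e^R(|u|^2-1)u,\qquad\zeta=\tfrac12\nabla Z\cdot\nabla Z-(e^R-1-R).
$$
Note that $\im\zeta=\frac12\nabla R\cdot\nabla S$. By \eqref{L1}, $\|\zeta\|_{W^{1,\infty}}\lesssim\alpha$ and $\|\im\zeta\|+\|\nabla\zeta\|\lesssim\alpha\e^{3/2}$. Consider
$$
I(t)=\frac12\int e^R|\nabla u|^2+e^{2R}(|u|^2-1)^2 .
$$
Its differential with respect to $u$ is $h\mapsto2\int e^R\re(\overline\Gamma h)$, so the term $-i\Gamma$ does not contribute to $I'$. After an integration by parts, the transport term contributes $O(\alpha I)$. So does $R_t$. The term $i\zeta u$ contributes
$$
-\int e^R\big(\im\zeta\,|\nabla u|^2+\im(u\nabla\overline u\cdot\nabla\zeta)\big)-2\int e^{2R}\im\zeta\,|u|^2(|u|^2-1).
$$
Both $|u|$ and $|u|^2$ are at most $1+\big||u|^2-1\big|$. Therefore
$$
I'\lesssim\alpha I+\alpha\e^{3/2}I^{1/2}.
$$

At $t=0$ we have $\|n_0-R\|_{H^1}+\|\nabla(\varphi_0-S)\|=o(\e^{3/2})$, because $N_0^\pm\in H^1\cap\E$. The products $n_0^2$, $R^2$, $n_0\nabla R$ and $n_0\nabla(\varphi_0-S)$ are $O(\e^2)$ in $L^2$. For the last one we use $N_0^\pm\in L^\infty_YL^2_X$ and $N_0^\pm,V_0^\pm\in L^2_YH^1_X\subset L^2_YL^\infty_X$. Hence $I(0)=o(\e^3)$. Since $\alpha t_0\to0$, Gronwall's lemma gives $I=o(\e^3)$ on $[0,t_0]$.

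Now $\eta=e^R(|u|^2-1)+e^R-1$ and $\big|U-|\Psi|\nabla Z\big|\le e^{R/2}|\nabla u|$. It follows that
\begin{equation}\label{layer}
\|\eta-R\|+\|U-\nabla Z\|=o(\e^{3/2})\qquad\text{uniformly on }[0,t_0].
\end{equation}
Together with \eqref{L2}, this proves the first assertion of the proposition.

At time $t_0$, by \eqref{lad}, \eqref{L2} and \eqref{layer}, we have up to $o(\e^{3/2})$ in $L^2$
$$
r=S_x^+-S_x^-,\qquad\im U_1-ar=(1-a)S_x^++(1+a)S_x^- .
$$
Since $1\mp a=O(\e^\infty)$ for $\pm x\ge t/2$, \eqref{L3} shows that
$$
Q(t_0)=\|\re U_1\|^2+\|U_2\|^2+o(\e^3).
$$
In the variable $X$, the two profiles are translated from each other by $2\e t_0\to\infty$, so the integrals of their products are negligible. Using $d_0(t_0)+d_1(t_0)\to0$, \eqref{exp}, and interpolation for the cubic term, we obtain
\begin{equation}\label{G0}
G(t_0)=\e^3\big(H(N_0^+)+H(N_0^-)\big)+o(\e^3).
\end{equation}

The function $G$ is continuous by \eqref{mom}. It is therefore enough to prove \eqref{G}, uniformly in $t_1\le T\e^{-3}$, on any interval $[t_0,t_1]$ on which $G\le\e^3(H(N_0^+)+H(N_0^-)+1)$. On such an interval $Q\lesssim\e^3$, by Proposition \ref{coer}.

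\smallskip
\emph{A bound on the phase.} For $t\in J$ we shall use the rough estimate
\begin{equation}\label{rough}
\Big|\int qg\Big|\lesssim\|g\|_\infty+\|\nabla g\|_{L^2+L^\infty}.
\end{equation}
To prove it, note that $\|\Psi_t\|_{H^{-1}}+\|\theta_t\|\lesssim1$ and that $\varphi_t=O(|\theta_t|)+\re(c\Psi_t)$. Here $c=2\partial_zA(\psi)e^{-i\theta}$ satisfies $\|c\|_\infty+\|\nabla c\|\lesssim1$. So $|\int qg|\lesssim\|g\|_{H^1}+\|g\|_\infty$ for $g\in H^1\cap L^\infty$. For general $g$, we apply this to $g\min(1,2|\psi-1|)$. The rest of $g$ vanishes on $B$ and is handled by \eqref{ber}.

We normalize $\theta(0)$ so that it tends to $0$ at infinity. Then $g=\theta(0)-S(0)$ tends to $0$ at infinity and $\|\nabla g\|_\infty\lesssim1$. Also $\|e^{ig}-1\|\lesssim\e^{1/2}$, by \eqref{psi}, the form of $\Psi_0$, and the bound $\|\varphi_0-S(0)\|\lesssim\e^{1/2}$. Hence $e^{ig}-1$ is uniformly small, and by continuity so is $g$. We deduce that $\|\varphi(0)-S(0)\|\lesssim\e^{1/2}$. Moreover
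$$
\eta(0)-R(0)=\partial_xg_1+g_2,\qquad\|g_1\|\lesssim\e^{1/2},\quad\|g_2\|\lesssim\e^2,
$$
where $\hat g_1=(1-\chi_\e)(\hat\varphi_0^+-\hat\varphi_0^-)$ and $g_2=\eta(0)-n_0$.

The pair $(\eta,\varphi)$ solves the two equations in \eqref{lin} with sources $-\dv p$ and $q+\frac14\Delta(r-\eta)$. The second component of the free flow of \eqref{lin} is
$$
\cos(t|\Omega|)\hat S(0)-\gamma|k|^{-1}\sin(t|\Omega|)\hat R(0).
$$
We multiply Duhamel's formula by the Schwartz function $\hat K$, and use $|\sin(t|\Omega|)|\le t|k|\gamma$ for the term $g_2$. This gives
$$
\|K*(\varphi-S)(t)\|\lesssim\e^{1/2}+\e^2t+\int_0^t\big(\|p\|_{L^1+L^2}+\|r-\eta\|_{L^1+L^2}+\|K*q\|\big)\,dt' .
$$
On $J$ the integrand is $O(1)$, by \eqref{rough}. Outside $J$ the set $B$ is empty, and $|p|+|r-\eta|+|q|\lesssim|U|^2+r^2$. The last quantity is $O(\e^2)$ in $L^1+L^2$. This follows from \eqref{L1} and \eqref{layer} on $[0,t_0]$, and from $Q\lesssim\e^3$ and \eqref{exp} on $[t_0,t_1]$.

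Using \eqref{J} and $\|\nabla(\varphi-S)\|\lesssim\e^{1/2}$, we conclude that $\|\varphi-S\|\lesssim\e^{1/2}+\e^2t$. With \eqref{L3}, \eqref{L1} and \eqref{psi}, this yields
\begin{equation}\label{phase}
\|\varphi\|_{L^2(|x|<t/2)}\lesssim\e^{13/8}\,t,\qquad\|\varphi\|\lesssim\e^{-1}\qquad\text{on }[t_0,t_1].
\end{equation}

\smallskip
\emph{Almost monotonicity.} Let $s=x/(\delta t)$ and $b=a_x=(1-a^2)/(\delta t)$, so that $a_t=-\delta sb$. Define
$$
M(t)=\int a\,p_1+\frac12\int b\,\varphi\,\eta .
$$
From \eqref{mom}, $\eta_t=-\dv j$ and the definition of $q$, we obtain for a.e.\ $t$
\begin{equation}\label{vir}
\begin{aligned}
M'={}&\int a_tp_1+b|U_1|^2+\int b\Big[\Big(1+\frac\eta2\Big)q+\frac12j\cdot\nabla\varphi-\frac18\nabla\eta\cdot\nabla r\Big]\\
&+\int\frac14b_{xx}(r-\eta)-\frac18b_x\eta r_x+\frac12\int\varphi\,(b_t\eta+b_xj_1).
\end{aligned}
\end{equation}
For $t\in J$ we use $\|j\|+\|\nabla\eta\|\lesssim1+\nu$ and $\|\eta\|_\infty\lesssim(1+\nu)^2$, together with \eqref{rough} and \eqref{phase}. They give $|M'|\lesssim\e^{-1}(1+\nu)^2$. So $\int_{J\cap[t_0,t_1]}|M'|\,dt=O(\e^\infty)$ by \eqref{J}.

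Let now $t\notin J$, so that \eqref{mad} and \eqref{ber} hold everywhere and $|\eta|\lesssim\e^{1/4}$. In the region $|s|>\delta^{-1/4}$ we have $(1+s^2)(1-a^2)=O(\e^\infty)$, so this region contributes $O(\e^\infty)$ to \eqref{vir}. In the remaining region,
$$
|x|<t/2,\qquad|b_t|+|b_x|+|b_{xx}|\lesssim(\delta t)^{-2}(1-a^2).
$$
We estimate the four integrals in \eqref{vir} over this region by means of
$$
\int(1-a^2)(r^2+|U|^2)\lesssim Q\lesssim\e^3 .
$$
\begin{itemize}
\item Since $|p_1|\lesssim|r||U_1|$, the first integrand is at least $-C\delta^2s^2br^2$. So the first integral is at least $-C\delta^{1/2}\e^3/t$.
\item We have $\frac12j\cdot\nabla\varphi-\frac18\nabla\eta\cdot\nabla r=-(1+\eta)q$. The quadratic terms in the bracket therefore cancel, which is the purpose of the second term of $M$. The bracket equals $-\frac12\eta q$, and the second integral is $O(\delta^{-1}\e^{13/4}/t)$.
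\item The third integral is $O(\e^3(\delta t)^{-2})$.
\item By \eqref{phase}, the fourth integral is $O(\delta^{-2}\e^{25/8}/t)$.
\end{itemize}
As $\delta=\e^{1/20}$ and $t\ge\e^{-15/8}$, we find $M'\ge-C\e^{3+1/40}/t$ outside $J$. Hence
$$
M(t)\ge M(t_0)-C\e^{3+1/40}|\log\e|\qquad\text{on }[t_0,t_1].
$$
Finally, \eqref{phase}, \eqref{lad} and $Q\lesssim\e^3$ give $|\int b\varphi\eta|\lesssim\delta^{-1}\e^{25/8}=o(\e^3)$ at every $t\in[t_0,t_1]$. Since $E$ is conserved, $G(t)\le G(t_0)+o(\e^3)$. With \eqref{G0}, this proves \eqref{G}.
\end{proof}

\step{2$'$}{Weak convergence for two waves.}
By Propositions \ref{coer} and \ref{two}, $Q\lesssim\e^3$ on $[t_0,T\e^{-3}]$, and $\|\re U_1\|+\|U_2\|\lesssim\e^{3/2}$ on all of $[0,T\e^{-3}]$. So the first paragraph of the proof of Proposition \ref{weak} applies unchanged.

The rest of that proof uses $a=1$ only to compare functions on compact sets of the $(X,Y)$ plane. For $t\ge t_0$ and $\e$ small, such a set lies in $\{x\ge t/2\}$, where $1-a=O(\e^\infty)$. Also, each fixed $\tau>0$ exceeds $\e^3t_0$ for small $\e$, which is enough to pass to the limit in \eqref{resc}. Thus Proposition \ref{weak} holds with $N=N^+$ whenever $\tau_\e\ge\e^3t_0$. Applied to $\Psi(t,-x,y)$, it gives the corresponding statement for $N^-$.

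\step{3$'$}{Strong convergence for two waves.}
By Proposition \ref{two}, it remains to consider times $t_\e\in[t_0,T\e^{-3}]$ with $\e^3t_\e\to\tau$. At these times, Step 2$'$ gives
\begin{gather*}
\e^{-1}\int(\eta\pm\im U_1)\,n^\pm\to2\|N^\pm(\tau)\|^2,\\
\e^{-3}\int\tfrac12n_x^\pm\re U_1+v^\pm\im U_2\to\tfrac14\|N_X^\pm(\tau)\|^2+\|V^\pm(\tau)\|^2 .
\end{gather*}
The integrals of products of the two profiles are negligible, because $\e t_\e\to\infty$. As in Step 3,
$$
\e^{-1}\big(\|\eta\|^2+\|\im U_1\|^2\big)\to2\sum_\pm\|N_0^\pm\|^2=2\sum_\pm\|N^\pm(\tau)\|^2 .
$$
Expanding the squares in $d_0$, we get $d_0(t_\e)\to0$. By interpolation, $\e^{-3}\int r^3\to\sum_\pm\int N^\pm(\tau)^3$. Now \eqref{exp}, \eqref{G} and the conservation of $H$ give \eqref{limQ}, with the right-hand side summed over $N^+$ and $N^-$. Expanding the squares in $d_1$, we get $d_1(t_\e)\to0$. The theorem is proved.
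\end{proof}

\begin{thebibliography}{99}

\bibitem{BDS} F. B\'ethuel, R. Danchin and D. Smets, \emph{On the linear wave regime of the Gross--Pitaevskii equation}, J. Anal. Math. \textbf{110} (2010), 297--338.

\bibitem{BGS} F. B\'ethuel, P. Gravejat and J.-C. Saut, \emph{On the KP I transonic limit of two-dimensional Gross--Pitaevskii travelling waves}, Dyn. Partial Differ. Equ. \textbf{5} (2008), 241--280.

\bibitem{BGSS} F. B\'ethuel, P. Gravejat, J.-C. Saut and D. Smets, \emph{On the Korteweg--de Vries long-wave approximation of the Gross--Pitaevskii equation I, II}, Int. Math. Res. Not. (2009), 2700--2748, and Comm. Partial Differential Equations \textbf{35} (2010), 113--164.

\bibitem{BGS2} F. B\'ethuel, P. Gravejat and D. Smets, \emph{Stability in the energy space for chains of solitons of the one-dimensional Gross--Pitaevskii equation}, Ann. Inst. Fourier \textbf{64} (2014), 19--70.

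\bibitem{dBS} A. de Bouard and J.-C. Saut, \emph{Solitary waves of generalized Kadomtsev--Petviashvili equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 211--236.

\bibitem{Ch} D. Chiron, \emph{Error bounds for the (KdV)/(KP-I) and (gKdV)/(gKP-I) asymptotic regime for nonlinear Schr\"odinger type equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 1175--1230.

\bibitem{CM1} D. Chiron and M. Mari\c{s}, \emph{Rarefaction pulses for the nonlinear Schr\"odinger equation in the transonic limit}, Comm. Math. Phys. \textbf{326} (2014), 329--392.

\bibitem{CM2} D. Chiron and M. Mari\c{s}, \emph{Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Arch. Ration. Mech. Anal. \textbf{226} (2017), 143--242.

\bibitem{CR} D. Chiron and F. Rousset, \emph{The KdV/KP-I limit of the nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. \textbf{42} (2010), 64--96.

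\bibitem{Ge} P. G\'erard, \emph{The Cauchy problem for the Gross--Pitaevskii equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 765--779.

\bibitem{GM} Z. Guo and L. Molinet, \emph{On the well-posedness of the KP-I equation}, arXiv:2404.12364.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

\bibitem{JR} C. A. Jones and P. H. Roberts, \emph{Motions in a Bose condensate IV. Axisymmetric solitary waves}, J. Phys. A \textbf{15} (1982), 2599--2619.

\bibitem{KL} H. Koch and R. Liu, \emph{The Fermi--Pasta--Ulam system and the Korteweg--de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190.

\bibitem{KT} E. A. Kuznetsov and S. K. Turitsyn, \emph{Instability and collapse of solitons in media with a defocusing nonlinearity}, Sov. Phys. JETP \textbf{67} (1988), 1583--1588.

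\bibitem{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. \textbf{77} (1999), 1--26.

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. \textbf{231} (2002), 347--373.

\bibitem{MN} N. Masmoudi and K. Nakanishi, \emph{Energy convergence for singular limits of Zakharov type systems}, Invent. Math. \textbf{172} (2008), 535--583.

\bibitem{Mo} L. Molinet, \emph{A note on the inviscid limit of the Benjamin--Ono--Burgers equation in the energy space}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2793--2798.

\bibitem{MST1} L. Molinet, J.-C. Saut and N. Tzvetkov, \emph{Well-posedness and ill-posedness results for the Kadomtsev--Petviashvili-I equation}, Duke Math. J. \textbf{115} (2002), 353--384.

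\bibitem{MST2} L. Molinet, J.-C. Saut and N. Tzvetkov, \emph{Global well-posedness for the KP-I equation}, Math. Ann. \textbf{324} (2002), 255--275.

\bibitem{ST} G. Schneider and N. Thorin, \emph{A unified Sobolev framework for long-wave limits of the Gross--Pitaevskii equation}, arXiv:2611.24536.

\bibitem{We} R. Wegner, \emph{Long-wave KdV hierarchy approximation of the NLS hierarchy with nonzero boundary conditions}, arXiv:2606.10687.

\end{thebibliography}

\end{document}
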